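\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp criteria for bounded entropy]{Sharp criteria for the uniform boundedness of entropy for viscous and heat conductive gases with far field vacuum in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the entropy of a strong solution to the full compressible Navier--Stokes equations in $\R^3$ remains bounded, the density being positive and vanishing at infinity. For slowly decaying densities, a lower bound of the entropy is always propagated. If the adiabatic exponent satisfies $1<\gamma\leq3$, an upper bound is propagated if and only if the local mean oscillation of the initial velocity, modulo rigid motions, is $O(\rho_0^{(\gamma-1)/2})$. This condition is automatic for $\gamma\leq\frac32$. For densities of order $O(|x|^{-\ell})$ with $\ell>2$, the temperature is comparable to $|x|^{-1}$ at infinity at every positive time. In this case a bounded entropy stays bounded if and only if $\rho_0$ is comparable to $|x|^{-1/(\gamma-1)}$ at infinity. Thus, unlike in one dimension, entropy-bounded solutions exist beyond the decay rate $2$. The proofs rely on scale invariant local energy estimates, a De Giorgi iteration, and explicit barriers.
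\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous and heat conductive ideal gas in $\R^3$ is governed by
\begin{align}
\partial_t\rho+\dv(\rho u)&=0,\label{EQRHO}\\
\rho\dot u-\mathcal Lu+\nabla p&=0,\label{EQU}\\
c_v\rho\dot\theta+p\dv u-\kappa\Delta\theta&=\mathcal Q(\nabla u).\label{EQTHETA}
\end{align}
Here $\rho\geq0$ is the density, $u$ the velocity, $\theta\geq0$ the temperature, $p=R\rho\theta$ the pressure, and $\dot f=\partial_tf+u\cdot\nabla f$. With $\mathfrak Du=\frac12(\nabla u+(\nabla u)^T)$,
$$
\mathcal Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad \mathcal Q(\nabla u)=2\mu|\mathfrak Du|^2+\lambda(\dv u)^2.
$$
The constants $R,c_v,\kappa,\mu$, and $2\mu+3\lambda$ are positive, so that $\mathcal Q(\nabla u)$ is comparable to $|\mathfrak Du|^2$. Put $\gamma=1+R/c_v$. Up to an additive constant, the specific entropy is
\begin{equation}\label{ENTROPY}
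s=c_v\big(\log\theta-(\gamma-1)\log\rho\big).
\end{equation}
We prescribe $(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)$ and write $s_0$ for the initial entropy.

Strong solutions with vacuum were constructed locally in time by Cho--Kim \cite{CK}, and globally under smallness conditions in \cite{HL,WZ,L}. These works do not estimate the entropy, whose boundedness requires $\theta$ and $\rho^{\gamma-1}$ to vanish at the same rate. For compactly supported densities there are obstructions to such behavior, see Xin \cite{X} and Li--Wang--Xin \cite{LWX}.

The study of the entropy with vacuum only at infinity is due to Li and Xin. In one dimension they proved that its boundedness is propagated if $\rho_0$ decays no faster than $|x|^{-2}$ \cite{LX1,LX2}. They later showed that it is lost at once if $\rho_0=O(|x|^{-\ell})$ with $\ell>2$ \cite{LX4}, and left fast decay in several dimensions for future work. In three dimensions, the main theorem of \cite{LX3} assumes that $\rho_0>0$ and
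\begin{equation}\label{LXH}
|\nabla\rho_0|\leq K_1\rho_0^{3/2},\qquad|\Delta\rho_0|\leq K_2\rho_0^2.
\end{equation}
It propagates a lower bound of $s$, and it propagates an upper bound provided that
\begin{equation}\label{LXW}
\rho_0^{\frac{1-\gamma}2}u_0,\ \ \rho_0^{-\frac\gamma2}\nabla u_0,\ \ \rho_0^{1-\frac\gamma2}\theta_0,\ \ \rho_0^{1-\frac\gamma2}\nabla\theta_0,\ \ \rho_0^{-\frac\gamma2}(\mathcal Lu_0-\nabla p_0)\in L^2,
\end{equation}
where $p_0=R\rho_0\theta_0$. It also propagates $\theta\in L^2$ if $u_0/\sqrt{\rho_0}\in L^2$. Liu--Zhong \cite{LZ} extended this method to magnetohydrodynamics.

The purpose of this paper is to replace these sufficient conditions by necessary and sufficient ones, for both slow and fast decay.

We write $\|\cdot\|_m$ for the norm of $L^m=L^m(\R^3)$, $\jx=(1+|x|^2)^{1/2}$, and $f\asymp g$ if $C^{-1}g\leq f\leq Cg$. The ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. Moreover $D_0^1=\{f\in L^6:\nabla f\in L^2\}$, $D^{2,q}=\{f\in L^1_{loc}:\nabla^2f\in L^q\}$, and $D^2=D^{2,2}$. The class of solutions is that of \cite{CK,LX3}.

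\begin{definition}\label{DEF}
Let $0<T<\infty$ and $q\in(3,6]$. A strong solution on $[0,T]$ is a triple $(\rho,u,\theta)$, with $\rho,\theta\geq0$, which satisfies \eqref{EQRHO}--\eqref{EQTHETA} almost everywhere, takes the initial data, and obeys
\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad\rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D_0^1),\qquad(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2).
\end{gather*}
\end{definition}

The following existence theorem is needed only for the examples.

\begin{theorem}[Local well-posedness, see \cite{CK}]\label{THMLOCAL}
Let $0\leq\rho_0\in H^1\cap W^{1,q}$, $u_0\in D_0^1\cap D^2$, and $0\leq\theta_0\in D_0^1\cap D^2$. Suppose that $\mathcal Lu_0-\nabla p_0$ and $\kappa\Delta\theta_0+\mathcal Q(\nabla u_0)$ belong to $\sqrt{\rho_0}\,L^2$. Then there is a unique strong solution on $[0,T]$ for some $T>0$.
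\end{theorem}

We say that a positive density $\rho_0$ decays slowly if, for some constant $K$,
\begin{equation}
\rho_0(y)^{-1/2}\leq K\big(\rho_0(x)^{-1/2}+|x-y|\big),\qquad\forall x,y\in\R^3.\tag{S}
\end{equation}
This follows from the first inequality in \eqref{LXH}. It also holds whenever $\rho_0\asymp\jx^{-\ell}$ with $0\leq\ell\leq2$, however $\rho_0$ oscillates.

Let $\mathscr C$ be the space of constant vector fields, and let $\mathscr R$ be the space of rigid motions $a(y)=a_0+\omega\times y$. For $\mathscr A=\mathscr C$ or $\mathscr R$, we say that $u_0$ satisfies $(\mathrm M_{\mathscr A})$ if there are $c_0,K_0>0$ such that
\begin{equation}
\inf_{a\in\mathscr A}\frac1{r^3}\int_{B(x,r)}|u_0-a|^2dy\leq K_0\rho_0(x)^{\gamma-1}\tag{$\mathrm M_{\mathscr A}$}
\end{equation}
for all $x\in\R^3$ and $0<r\leq c_0\rho_0(x)^{-1/2}$. When $s_0$ is bounded, $\rho_0^{(\gamma-1)/2}$ is comparable to the sound speed. So, under (S), both conditions hold if $s_0$ and the initial Mach number are bounded.

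The main results are the following three theorems. In them, suprema and infima of $s$ are taken over $\R^3\times(0,T)$.

\begin{theorem}[Slow decay]\label{THMSLOW}
Let $(\rho,u,\theta)$ be a strong solution on $[0,T]$, with $\rho_0>0$ satisfying (S). Then the following hold.

(i) If $\inf s_0>-\infty$, then $\inf s>-\infty$.

(ii) If $\sup s_0<\infty$ and $(\mathrm M_{\mathscr C})$ holds, then $\sup s<\infty$.

(iii) If $\gamma\leq3$, then $\sup s<\infty$ if and only if $\sup s_0<\infty$ and $(\mathrm M_{\mathscr R})$ holds.

(iv) If $\gamma\leq\frac32$, then $(\mathrm M_{\mathscr C})$ always holds.

(v) If $(u_0,\theta_0)\in L^2$, then $(u,\theta)\in L^\infty(0,T;H^2)$.
\end{theorem}

\begin{theorem}[Fast decay]\label{THMFAST}
Let $(\rho,u,\theta)$ be a strong solution on $[0,T]$, with $\theta_0\not\equiv0$ and
\begin{equation}
0<\rho_0(x)\leq K\jx^{-\ell}\quad\text{for some }\ell>2.\tag{F}
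\end{equation}
Then the following hold.

(i) For each $t_0\in(0,T)$, $\theta\asymp\jx^{-1}$ on $\R^3\times[t_0,T]$. If $\theta_0\asymp\jx^{-1}$, this is also true for $t_0=0$.

(ii) The entropy is bounded on $\R^3\times(0,T)$ if and only if $s_0$ is bounded and $\rho_0\asymp\jx^{-1/(\gamma-1)}$.
\end{theorem}

The profile in (ii) is compatible with (F) exactly when $\gamma<\frac32$. For $\gamma>\frac32$, the rate $2$ cannot be exceeded, even by a logarithm.

\begin{theorem}\label{THMNEC}
Let $\gamma>\frac32$, and let $(\rho,u,\theta)$ be a strong solution on $[0,T]$ with $\rho_0>0$ and bounded entropy. Then $\rho_0\geq c\jx^{-2}$ for some $c>0$.
\end{theorem}

For algebraic decay, we obtain the following classification.

\begin{corollary}\label{COR}
Let $(\rho,u,\theta)$ be a strong solution on $[0,T]$, with $\rho_0\asymp\jx^{-\ell}$ and $s_0$ bounded.

(i) If $\ell\leq2$ and $\gamma\leq\frac32$, then $s$ is bounded.

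(ii) If $\ell\leq2$ and $\frac32<\gamma\leq3$, then $s$ is bounded if and only if $(\mathrm M_{\mathscr R})$ holds.

(iii) If $\ell>2$, then $s$ is bounded if and only if $\ell(\gamma-1)=1$. Moreover, for each $t_0\in(0,T)$,
$$
s(x,t)=c_v\big(\ell(\gamma-1)-1\big)\log\jx+O(1)\quad\text{on }\R^3\times[t_0,T].
$$
\end{corollary}

\begin{remark}[Comparison with \cite{LX3}]
(i) Theorem \ref{THMSLOW} contains the entropy bounds of \cite{LX3}. Indeed, \eqref{LXH}, \eqref{LXW}, and $\sup s_0<\infty$ imply (S) and $(\mathrm M_{\mathscr C})$, see Remark \ref{RKIMPLY}.

(ii) If \eqref{LXH} holds and $\inf s_0>-\infty$, then $\rho_0^{2-\gamma}\theta_0^2\geq c\rho_0^\gamma\geq c\jx^{-2\gamma}$. Hence \eqref{LXW} fails for $\gamma\leq\frac32$. In this range, which includes the value $\frac75$ for air, \cite{LX3} gives no two-sided bound, whereas Theorem \ref{THMSLOW} gives one with no further condition on the data.

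(iii) Theorem \ref{THMSLOW}(v) propagates $\theta\in L^2$ with $u_0\in L^2$ in place of $u_0/\sqrt{\rho_0}\in L^2$. By Theorem \ref{THMFAST}, under (F) a nontrivial temperature is not even in $L^3$ at any positive time.

(iv) Li and Xin ask in \cite[Remark 1.3]{LX3} whether the upper bound needs the compatibility conditions. An unweighted form of these is built into Definition \ref{DEF}, but the proof of Theorem \ref{THMSLOW}(ii) does not use it, see Remark \ref{RKCOMP}.
\end{remark}

\begin{remark}[Examples]
The following data have constant $s_0$ and satisfy the assumptions of Theorem \ref{THMLOCAL}.

(i) For $\gamma<\frac32$, let $\theta_0$ be smooth, positive, and equal to $|x|^{-1}$ for $|x|\geq1$. Let $\rho_0=\theta_0^{1/(\gamma-1)}$ and $u_0\in C_c^\infty$. The entropy stays bounded although $\rho_0$ decays faster than $|x|^{-2}$. For $\gamma<\frac43$ the total mass is finite, which is impossible under \eqref{LXH}.

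(ii) For $\gamma>\frac54$, let $\rho_0=\jx^{-2}$, $\theta_0=\rho_0^{\gamma-1}$, and $u_0=\jx^{-\alpha}e_1$ with $\alpha>\frac12$. If $\alpha\geq\gamma-1$, then $(\mathrm M_{\mathscr C})$ holds and the entropy stays bounded. If $\alpha<\gamma-1$, then $(\mathrm M_{\mathscr R})$ fails by scaling, since $|y|^{-\alpha}e_1$ is not a rigid motion on any ball. If also $\gamma\leq3$, the entropy is then unbounded on $\R^3\times(0,t)$ for every $t>0$, despite the slow decay.

In particular, entropy-bounded solutions with far field vacuum exist for every $\gamma>1$.
\end{remark}

\begin{remark}[What is not covered]
For $\gamma>3$ under (S), we obtain only a sufficient condition for the upper bound. For densities satisfying neither (S) nor (F), we obtain only Theorem \ref{THMNEC}.
\end{remark}

We now describe the method. Near a point $x$, heat and momentum diffuse in time $\tau$ over a distance of order $(\tau/\rho_0(x))^{1/2}$. Instead of the global weighted estimates of \cite{LX3}, we prove estimates that are uniform over all parabolic cylinders of this shape. The link between mean oscillation and dissipation on such cylinders is analogous to the Carleson measure description of BMO used by Koch--Tataru \cite{KT}. Differentiating the momentum equation along the flow is Hoff's idea \cite{H}. Comparing $\theta$ with $e^{\pm Mt}\rho_0^{\gamma-1}$, and using a De Giorgi iteration for the upper bound, come from \cite{LX2,LX3}. For fast decay, the lower barrier is a counterpart of the Hopf type argument in \cite{LX4}, and the threshold $|x|^{-2}$ is familiar from scalar diffusion in inhomogeneous media, see, e.g., \cite{KRV}. For the upper barrier we dominate the viscous heating by a time independent function whose Newtonian potential is $O(|x|^{-1})$.

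Section \ref{SECPRE} contains the basic estimates and a comparison principle. The scaled estimates and the De Giorgi iteration are in Section \ref{SECDG}. Theorem \ref{THMSLOW} is proved in Section \ref{SECSLOW}, and the remaining results in Section \ref{SECFAST}. Two calculations are placed in the Appendix.

\section{A priori estimates and a comparison principle}\label{SECPRE}

From now on, $(\rho,u,\theta)$ is a strong solution on $[0,T]$ with $\rho_0>0$. The positive constants $c$ and $C$ may depend on the solution, on $T$, and on the constants in the assumptions. They never depend on $x$, $t$, or the parameters $\tau$ and $\delta$ used below.

By the Sobolev inequalities, $\rho$, $u$, and $\theta$ are bounded and continuous on $\R^3\times[0,T]$, and they tend to zero as $|x|\to\infty$, uniformly in $t$. Furthermore,
\begin{equation}\label{REG}
\begin{gathered}
\nabla u\in C([0,T];L^2\cap L^6)\cap L^2(0,T;L^\infty),\\
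\sqrt\rho\dot u\in L^\infty(0,T;L^2),\qquad\dot u,\dot\theta\in L^2(0,T;D_0^1).
\end{gathered}
\end{equation}

\subsection{A transport estimate}

\begin{proposition}\label{PROPRHO}
(i) The density is positive. For any $k>0$ and $t\in[0,T]$, an upper or lower bound for $\rho_0$ by a multiple of $\jx^{-k}$ is equivalent to such a bound for $\rho(\cdot,t)$, with constants uniform in $t$.

(ii) Under (S), there is a smooth function $d$ on $\R^3$ such that
\begin{equation}\label{D}
\rho\asymp\rho_0\asymp d^{-2},\qquad|\nabla d|\leq1,\qquad|\nabla^2d|\leq Cd^{-1},\qquad c\leq d\leq C\jx.
\end{equation}
\end{proposition}

\begin{proof}
Let $X(x,t)$ be the flow of $u$. For each $t$, it is a bijection of $\R^3$ with $|X(x,t)-x|\leq C$. Integrating \eqref{EQRHO} along the flow gives $\rho(X(x,t),t)\asymp\rho_0(x)$. This proves (i).

Let $F\subset\R^4$ be the graph of $\rho_0^{-1/2}$. It is closed, and (S) gives
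$$
(\sqrt2K)^{-1}\rho_0(y)^{-1/2}\leq\operatorname{dist}((y,0),F)\leq\rho_0(y)^{-1/2}.
$$
By \cite[Chapter VI, Theorem 2]{S}, there is a smooth function on $\R^4\setminus F$, comparable to $\operatorname{dist}(\cdot,F)$, whose derivatives of order $j$ are $O(\operatorname{dist}(\cdot,F)^{1-j})$. Let $d$ be a small multiple of its restriction to $\R^3\times\{0\}$. Since $d\geq c$ and $|\nabla d|\leq1$, we have $d(X(x,t))\asymp d(x)$, and \eqref{D} follows.
\end{proof}

\subsection{Local elliptic estimates}
If $\mathcal Lv=f+\nabla g$ in $B_{2r}$ and $m\in\{6,12\}$, then
\begin{equation}\label{ELL}
\|\nabla v\|_{L^m(B_r)}\leq C\Big(\|f\|_{L^{\frac{3m}{m+3}}(B_{2r})}+\|g\|_{L^m(B_{2r})}+r^{\frac3m-\frac32}\|\nabla v\|_{L^2(B_{2r})}\Big).
\end{equation}
To see this, extend $f$ and $g$ by zero, and estimate the corresponding solution in $\R^3$ by the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities. The difference solves the homogeneous Lam\'e system in $B_{2r}$, so interior estimates apply to it.

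\begin{proposition}\label{PROPU}
Under (S), for all $x\in\R^3$ and $t\in[0,T]$, with $B=B(x,d(x)/4)$,
$$
\|\nabla u(t)\|_{L^6(B)}\leq Cd(x)^{-1},\qquad\|u(t)\|_{L^\infty(B)}\leq Cd(x)^{-1/2}.
$$
\end{proposition}

\begin{proof}
On $B(x,d(x)/2)$ we have $\rho\leq Cd(x)^{-2}$. By \eqref{REG}, on this ball the $L^2$ norm of $\rho\dot u$ is at most $Cd(x)^{-1}$, and the $L^6$ norm of $p$ is at most $Cd(x)^{-2}$. Applying \eqref{ELL} to \eqref{EQU} gives the first estimate for almost every $t$, and hence for all $t$ by continuity. The second follows from Morrey's inequality
$$
\|u\|_{L^\infty(B)}\leq Cd(x)^{-1/2}\|u\|_6+Cd(x)^{1/2}\|\nabla u\|_{L^6(B)}.\qedhere
$$
\end{proof}

\begin{proposition}\label{PROPPOT}
Under (F), there is a continuous function $\Phi\in H^2_{loc}(\R^3)$ such that $0\leq\Phi\leq C\jx^{-1}$ and
$$
c_v\rho u\cdot\nabla\Phi-\kappa\Delta\Phi\geq\mathcal Q(\nabla u)-C\rho^2\quad\text{a.e. in }\R^3\times(0,T).
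$$
\end{proposition}

\begin{proof}
For almost every $x$, $\nabla u(x,\cdot)\in H^1(0,T)$. Therefore
$$
\mathcal Q(\nabla u)(x,t)\leq\mathcal Q_*(x):=C\int_0^T|\nabla u|\big(|\nabla u|+|\nabla u_t|\big)(x,t')\,dt'.
$$
By \eqref{REG} and $\nabla u_t\in L^2(0,T;L^2)$, we have $\mathcal Q_*\in L^1\cap L^2$. Let $B=B(x,\jx/4)$. On $B(x,\jx/2)$ we have $\rho\leq C\jx^{-2}$, so \eqref{ELL} with $m=12$ and the H\"older inequality give
$$
\|\nabla u\|_{L^{12}(B)}\leq C\jx^{-5/4}\big(\|\dot u\|_6+\|\theta\|_{12}+\|\nabla u\|_2\big).
$$
It follows that $\|\mathcal Q_*\|_{L^{12/7}(B)}\leq C\jx^{-5/4}$. Hence the potential $U=(4\pi\kappa|x|)^{-1}*\mathcal Q_*$, which belongs to $H^2_{loc}$, satisfies
$$
0\leq U(x)\leq\frac{C\|\mathcal Q_*\|_1}{\jx}+C\|\mathcal Q_*\|_{L^{12/7}(B)}\big\||x-\cdot|^{-1}\big\|_{L^{12/5}(B)}\leq\frac C{\jx}.
$$
Set $M=1+\|U\|_\infty$ and $\Phi=2U-U^2/(2M)$. Then $0\leq\Phi\leq2U$, $|\nabla\Phi|\leq2|\nabla U|$, and
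$$
-\kappa\Delta\Phi=\Big(2-\frac UM\Big)\mathcal Q_*+\frac\kappa M|\nabla U|^2\geq\mathcal Q_*+\frac\kappa M|\nabla U|^2.
$$
Since $c_v\rho|u||\nabla\Phi|\leq\frac\kappa M|\nabla U|^2+C\rho^2$, the proof is complete.
\end{proof}

\subsection{A comparison principle}
Set
$$
\mathcal Pf=c_v\rho\dot f-\kappa\Delta f,\qquad\Gamma(t)=(\gamma-1)\int_0^t\|\dv u\|_\infty dt'.
$$
The function $\Gamma$ is bounded, and \eqref{EQTHETA} gives
\begin{equation}\label{SUBSUP}
\mathcal P(e^\Gamma\theta)\geq0,\qquad\mathcal P(e^{-\Gamma}\theta)\leq\mathcal Q(\nabla u).
\end{equation}

\begin{lemma}\label{LEMCOMP}
Let $f\in C(\R^3\times[t_1,T])$ satisfy $f(\cdot,t_1)\leq0$ and $\limsup_{|x|\to\infty}\max_tf\leq0$. Suppose that, on the set $\{f>0\}$, the derivatives $f_t,\nabla f,\nabla^2f$ are locally square integrable and $\mathcal Pf\leq0$. Then $f\leq0$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, the function $(f-\epsilon)_+$ has compact support in $\{f>0\}$. Testing with it and using \eqref{EQRHO} gives $\frac d{dt}\int\rho(f-\epsilon)_+^2dx\leq0$. Hence $f\leq\epsilon$.
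\end{proof}

\begin{proposition}\label{PROPPOS}
If $\theta_0\not\equiv0$, then $\theta>0$ on $\R^3\times(0,T]$.
\end{proposition}

\begin{proof}
Choose a ball $B(x_1,r_1)$ on which $\theta_0\geq c$. Let $\xi(t)$ be any affine path with $\xi(0)=x_1$. Put $\varphi=(r_1^2-|x-\xi(t)|^2)_+$ and $\psi=ce^{-Mt}\varphi^2$. Where $\varphi>0$, the density is bounded below and
$$
\mathcal P\psi\leq ce^{-Mt}\big(-c_vM\rho\varphi^2+C\varphi-8\kappa r_1^2\big).
$$
This is nonpositive for large $M$. For small $c$, Lemma \ref{LEMCOMP} gives $e^\Gamma\theta\geq\psi$. Every point of $\R^3\times(0,T]$ lies on such a path.
\end{proof}

\section{Scaled energy estimates and the De Giorgi iteration}\label{SECDG}

In this section (S) is assumed, and
$$
w=d^{-2(\gamma-1)}\asymp\rho^{\gamma-1}.
$$

\subsection{The scaled system}
Fix $0<\epsilon_0\leq1/(16\sqrt T)$. For $x\in\R^3$ and $\tau\in(0,T]$, let
$$
\sigma=\sigma(x)=\epsilon_0\sqrt\tau\,d(x).
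$$
Then $B(x,4\sigma)\subset B(x,d(x)/4)$. On this ball, $d$ and $w$ are comparable to their values at $x$.

The next lemma is the only place where the restriction $\gamma\leq3$ enters.

\begin{lemma}\label{LEMRIGID}
Let $\gamma\leq3$ and $t\in[0,T]$, and let $\bar u$ be the mean of $u(t)$ over $B(x,4\sigma)$. If $a\in\mathscr R$ satisfies $\|a-\bar u\|_{L^2(B(x,\sigma))}\leq C\|u(t)-\bar u\|_{L^2(B(x,4\sigma))}$, then
\begin{equation}\label{RIGID}
\tau|\nabla a|\leq C,\qquad\tau\sigma|\nabla a|^2+\tau|\nabla a|\sup_{B(x,4\sigma)\times[0,T]}|u|\leq C\sqrt{w(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d(x)$. By the Poincar\'e inequality and Proposition \ref{PROPU},
$$
\sigma^{5/2}|\nabla a|\leq C\|a-\bar u\|_{L^2(B(x,\sigma))}\leq C\sigma^2\|\nabla u(t)\|_{L^6(B(x,4\sigma))}\leq C\sigma^2d^{-1}.
$$
Thus $|\nabla a|\leq C\tau^{-1/4}d^{-3/2}$, which gives the first inequality. Using Proposition \ref{PROPU} again, the left side of the second is at most $Cd^{-2}$. Finally, $d^{-2}\leq Cd^{1-\gamma}$ since $\gamma\leq3$ and $d\geq c$.
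\end{proof}

Let $a\in\mathscr R$ satisfy \eqref{RIGID}, as every constant does for every $\gamma$. Let $W\geq w(x)$ be a constant. For $(y,t)\in B_4\times[0,1]$, define
\begin{gather*}
\varrho=\frac{\sigma^2}\tau\rho,\qquad b=\frac\tau\sigma u,\qquad v=\frac{u-a}{\sqrt W},\qquad\vartheta=\frac\theta W,\\
V=\frac{\tau\dot u}{\sqrt W},\qquad g=\frac{\tau(u\cdot\nabla)a}{\sqrt W},
\end{gather*}
where the right sides are evaluated at $(x+\sigma y,\tau t)$. Put $\beta=\tau\sqrt W/\sigma$, $h=\beta\vartheta$, and $D=\partial_t+b\cdot\nabla_y$. For a matrix $A$, let $S(A)=\mu(A+A^T)+\lambda(\operatorname{tr}A)I$. Since $\mathfrak Da=0$, system \eqref{EQRHO}--\eqref{EQTHETA} becomes
\begin{gather}
\partial_t\varrho+\dv(\varrho b)=0,\label{SRHO}\\
\varrho V=\dv\mathbb T,\qquad V=Dv+g,\qquad\mathbb T=S(\nabla v)-R\varrho hI,\label{SU}\\
c_v\varrho D\vartheta+R\varrho\vartheta\dv b-\kappa\Delta\vartheta=\mathcal Q(\nabla v).\label{STHETA}
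\end{gather}
Let $m(t)=1+\tau\|\nabla u(\tau t)\|_\infty$, which does not depend on $x$. Uniformly in $x$, $\tau$, and $W$, we have
\begin{equation}\label{BOUNDS}
\begin{gathered}
\varrho\asymp1,\qquad|b|+|g|\leq C,\qquad|\nabla b|\leq m,\qquad\int_0^1m^2dt\leq C,\\
h^2\leq C\vartheta,\qquad|\nabla g|\leq C(1+|\nabla v|),\qquad\beta\,\mathfrak Dv=\mathfrak Db.
\end{gathered}
\end{equation}
Indeed, $\tau/\sigma\leq C$ and $\beta^2\vartheta=(\tau/\sigma)^2\theta\leq C$. The bounds for $g$ follow from \eqref{RIGID} and
$$
|\nabla_yg|\leq\tau\sigma W^{-1/2}|\nabla a|^2+\tau|\nabla a||\nabla_yv|.
$$

In Propositions \ref{PROPEN}--\ref{PROPDG} we make the following assumption:
\begin{equation}\label{ASSUME}
\theta_0\leq Cw\text{ and }(\mathrm M_{\mathscr A})\text{ holds, where }\mathscr A=\mathscr C,\text{ or }\mathscr A=\mathscr R\text{ and }\gamma\leq3.
\end{equation}
We then take $\epsilon_0$ so small that $4\sigma(x)\leq c_0\rho_0(x)^{-1/2}$. We also take $a=a_x$, the orthogonal projection of $u_0$ onto $\mathscr A$ in $L^2(B(x,4\sigma))$. By Lemma \ref{LEMRIGID}, $a_x$ satisfies \eqref{RIGID}, and by $(\mathrm M_{\mathscr A})$,
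\begin{equation}\label{AX}
\sigma^{-3}\int_{B(x,4\sigma)}|u_0-a_x|^2\leq Cw(x).
\end{equation}

\subsection{A uniformly local energy estimate}

\begin{proposition}\label{PROPEN}
Assume \eqref{ASSUME} and take $W=w(x)$. Then
$$
\sup_{0\leq t\leq1}\int_{B_1}(|v|^2+\vartheta)\,dy+\int_0^1\!\!\int_{B_1}|\nabla v|^2dydt\leq C.
$$
\end{proposition}

\begin{proof}
First take $W=w(x)+\delta$ with $\delta>0$. Let $\eta\in C_c^\infty(B_2)$ satisfy $0\leq\eta\leq1$ and $\eta=1$ on $B_1$. Test \eqref{SU} with $\eta^2v$ and \eqref{STHETA} with $\eta^2$. Using \eqref{SRHO}, \eqref{BOUNDS}, and $\mu+\lambda>0$, we obtain
\begin{align*}
\frac d{dt}\int\varrho\eta^2|v|^2+\mu\int\eta^2|\nabla v|^2&\leq C\int_{B_2}(1+|v|^2+\vartheta),\\
c_v\frac d{dt}\int\varrho\eta^2\vartheta&\leq C\int\eta^2|\nabla v|^2+Cm\int_{B_2}\vartheta.
\end{align*}
Add a small multiple of the second inequality to the first and integrate in time. The initial terms are bounded by \eqref{ASSUME} and \eqref{AX}, so
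\begin{equation}\label{EN1}
\int_{B_1}(|v|^2+\vartheta)(t)+\int_0^t\!\!\int_{B_1}|\nabla v|^2\leq C+C\int_0^tm\int_{B_2}(1+|v|^2+\vartheta).
\end{equation}

For fixed $\tau$, let $E(t)$ be the supremum over $x\in\R^3$ of $\int_{B_1}(|v|^2+\vartheta)(t)\,dy$. This function is lower semicontinuous, and $E\leq C/\delta$ because $u$ and $\theta$ are bounded.

If $x'\in B(x,2\sigma)$, then $|\sigma(x')-\sigma|\leq\sigma/8$. Thus the ball $B'=B(x',\sigma(x'))$ lies in $B(x,4\sigma)$, and \eqref{AX}, used at $x$ and at $x'$, gives
$$
\sigma^{-3}\int_{B'}|a_x-a_{x'}|^2\leq Cw(x).
$$
A bounded number of such balls cover $B(x,2\sigma)$, and $w(x')+\delta\asymp w(x)+\delta$. Therefore
$$
\int_{B_2}(|v|^2+\vartheta)(t)\,dy\leq C(1+E(t)).
$$
Taking the supremum in \eqref{EN1}, we get $E(t)\leq C+C\int_0^tm(1+E)$. By the Gr\"onwall inequality, $E\leq C$ independently of $\delta$. We insert this in \eqref{EN1} and let $\delta\to0$.
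\end{proof}

\subsection{An estimate of the viscous heating}
Let $Z_r=B_r\times(1-\frac r2,1]$. By a cutoff for $(Z_r,Z_{r'})$, $r<r'$, we mean a smooth function with values in $[0,1]$ which equals $1$ on $Z_r$ and vanishes near the parabolic boundary of $Z_{r'}$. Norms in the rest of this section are taken in the variable $y$.

\begin{proposition}\label{PROPHEAT}
Assume \eqref{ASSUME} and take $W=w(x)$. Then $\|\nabla v(t)\|_{L^6(B_{1/4})}\leq C$ for $\frac34<t<1$.
\end{proposition}

\begin{proof}
By \eqref{STHETA} and the identity $\beta\mathfrak Dv=\mathfrak Db$,
\begin{equation}\label{EQH}
c_v\varrho Dh-\kappa\Delta h=H,\qquad|H|\leq Cm(|\nabla v|+h).
\end{equation}
Proposition \ref{PROPEN} and $h^2\leq C\vartheta$ give $\sup_t\|h\|_{L^2(B_1)}\leq C$. Test \eqref{EQH} with $h$ times the square of a cutoff for $(Z_{3/4},Z_1)$. This yields
$$
\iint_{Z_{3/4}}|\nabla h|^2\leq C+C\int_{1/2}^1m\big(1+\|\nabla v\|_{L^2(B_1)}\big)dt\leq C.
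$$
Hence the function $n(t)=1+\int_{B_{3/4}}(|\nabla v|^2+|\nabla h|^2)dy$ satisfies $\int_{5/8}^1n\,dt\leq C$.

Let $\zeta$ be a cutoff for $(Z_{1/2},Z_{3/4})$, so that $|D\zeta|+|\nabla\zeta|\leq C$. Set
$$
Y=\|\zeta^2\nabla h\|_2^2+\|\zeta^2\nabla v\|_2^2+\|\zeta^2\sqrt\varrho V\|_2^2.
$$
We shall use $D\partial_jf=\partial_jDf-\partial_jb\cdot\nabla f$, together with $\frac d{dt}\int f=\int(Df+f\dv b)$ for compactly supported $f$.

Testing \eqref{EQH} with $\zeta^4Dh$ gives
\begin{multline*}
\frac\kappa2\frac d{dt}\|\zeta^2\nabla h\|_2^2+c_v\|\zeta^2\sqrt\varrho Dh\|_2^2\\
\leq C\int\big(m\zeta^4|\nabla h|^2+\zeta^3|\nabla h|^2+\zeta^3|Dh||\nabla h|+\zeta^4|H||Dh|\big),
\end{multline*}
and therefore
\begin{equation}\label{HA}
\frac d{dt}\|\zeta^2\nabla h\|_2^2+c\|\zeta^2Dh\|_2^2\leq Cm^2(1+Y)+Cn.
\end{equation}
Next, $D\nabla v=\nabla V-\nabla g-\nabla v\nabla b$, so \eqref{BOUNDS} gives
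\begin{equation}\label{HB}
\frac d{dt}\|\zeta^2\nabla v\|_2^2\leq\frac\mu2\|\zeta^2\nabla V\|_2^2+CmY+Cn.
\end{equation}

We now apply $\partial_t+\dv(b\,\cdot)$ to each component of \eqref{SU}. We have
$$
D\mathbb T=S(\nabla V-\nabla g-\nabla v\nabla b)-R\varrho(Dh-h\dv b)I.
$$
Hence \eqref{SRHO} and Lemma \ref{LEMCOMM} yield
\begin{equation}\label{EQV}
\varrho DV-\mathcal LV=\dv F,\qquad|F|\leq Cm(1+|\nabla v|+h)+C|Dh|,
\end{equation}
in the sense of distributions. By Definition \ref{DEF}, locally $V\in L^2_tH^1_y$ and $F\in L^2_tL^2_y$. The function $\varrho$ is bounded below, with $\nabla\varrho,\varrho_t\in L^\infty_tL^q_y$ and $q>3$. So $V_t\in L^2_tH^{-1}_y$ locally, and \eqref{EQV} may be tested with $\zeta^4V$. This gives
$$
\frac d{dt}\|\zeta^2\sqrt\varrho V\|_2^2+\mu\|\zeta^2\nabla V\|_2^2\leq C\|\zeta V\|_2^2+C\|\zeta^2F\|_2^2.
$$
The first term on the right is controlled by \eqref{SU} itself:
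$$
\|\zeta V\|_2^2\leq C\int\varrho\zeta^2|V|^2=-C\int\mathbb T:\nabla(\zeta^2V)\leq C\sqrt n\big(\|\zeta^2\nabla V\|_2+\|\zeta V\|_2\big).
$$
By the Young inequality, we conclude that
\begin{equation}\label{HC}
\frac d{dt}\|\zeta^2\sqrt\varrho V\|_2^2+\frac\mu2\|\zeta^2\nabla V\|_2^2\leq C\|\zeta^2Dh\|_2^2+Cm^2(1+Y)+Cn.
\end{equation}

Add \eqref{HB}, \eqref{HC}, and a large multiple of \eqref{HA}. Since $Y$ vanishes near $t=\frac58$, the Gr\"onwall inequality gives $Y\leq C$. For $t>\frac34$, the norms of $V$ and $\nabla v$ in $L^2(B_{1/2})$ and of $h$ in $H^1(B_{1/2})\subset L^6(B_{1/2})$ are therefore bounded. It remains to apply \eqref{ELL} with $m=6$ to $\mathcal Lv=\varrho V+R\nabla(\varrho h)$.
\end{proof}

\subsection{The De Giorgi iteration}

\begin{proposition}\label{PROPDG}
Assume \eqref{ASSUME}. Then $\theta\leq Cw$ on $\R^3\times[0,T]$.
\end{proposition}

\begin{proof}
Take $W=w(x)$ and put $f=e^{-\Gamma(\tau t)}\vartheta\geq0$ and $G=\mathcal Q(\nabla v)$. By \eqref{SUBSUP} and the last two propositions,
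$$
c_v\varrho Df-\kappa\Delta f\leq G,\qquad\|f(t)\|_{L^1(B_{1/4})}+\|G(t)\|_{L^3(B_{1/4})}\leq C\quad(t>\tfrac34).
$$
Let $\chi$ be a cutoff for $(Z_{1/8},Z_{1/4})$, and let $z=\chi^3f$. By the H\"older inequality, $\int\chi^4f^2\leq\int f^{4/5}z^{6/5}\leq C\|z\|_6^{6/5}$. Testing with $\chi^6f$, we thus obtain
$$
\frac{c_v}2\frac d{dt}\int\varrho z^2+\kappa\|\nabla z\|_2^2\leq C\|z\|_6^{6/5}+C\|z\|_6\leq\kappa\|\nabla z\|_2^2+C.
$$
Hence $\|f\|_{L^2(Z_{1/8})}\leq C$.

For $k\geq1$ and $j\geq0$, set $r_j=(1+2^{-j})/16$, $k_j=k(1-2^{-j})$, and
$$
\mathcal Y_j=\iint_{Z_{r_j}}(f-k_j)_+^2,\qquad A_j=Z_{r_j}\cap\{f>k_{j+1}\}.
$$
Then $\mathcal Y_j\leq\mathcal Y_0\leq C$ and $|A_j|\leq4^{j+1}k^{-2}\mathcal Y_j$. Let $\chi_j$ be a cutoff for $(Z_{r_{j+1}},Z_{r_j})$ with $|D\chi_j|+|\nabla\chi_j|^2\leq C4^j$, and let $z_j=\chi_j(f-k_{j+1})_+$. Test with $\chi_jz_j$ and use the embedding $L^\infty_tL^2_y\cap L^2_tH^1_y\subset L^{10/3}_{t,y}$. This gives
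$$
\|z_j\|_{L^{10/3}_{t,y}}^2\leq C4^j\mathcal Y_j+C\|G\|_{L^3(Z_{1/4})}\|z_j\|_{L^{10/3}_{t,y}}|A_j|^{11/30}.
$$
Consequently,
$$
\mathcal Y_{j+1}\leq\|z_j\|_{L^{10/3}_{t,y}}^2|A_j|^{2/5}\leq C\big(4^j\mathcal Y_j+|A_j|^{11/15}\big)|A_j|^{2/5}\leq C^{j+1}k^{-4/5}\mathcal Y_j^{17/15}.
$$
For $k$ large, depending only on the constant $C$, this recursion forces $\mathcal Y_j\to0$. So $f\leq k$ on $Z_{1/16}$. At $(y,t)=(0,1)$ this says $\theta(x,\tau)\leq Cw(x)$, and $x$ and $\tau$ were arbitrary.
\end{proof}

\begin{remark}\label{RKCOMP}
When $\mathscr A=\mathscr C$ we have $g=0$, and Proposition \ref{PROPU} is not used. Moreover, the proofs need only $m\in L^1(0,1)\cap L^2(\frac12,1)$. Hence Proposition \ref{PROPDG} with $\mathscr A=\mathscr C$, and with it Theorem \ref{THMSLOW}(ii), holds for any solution which is bounded and continuous on $\R^3\times[0,T]$, is strong on $[t_0,T]$ for each $t_0>0$, and satisfies $\nabla u\in L^1(0,T;L^\infty)$ and $\sqrt t\,\nabla u\in L^2(0,T;L^\infty)$. No compatibility condition is involved.
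\end{remark}

\subsection{Necessity of the oscillation condition}

\begin{proposition}\label{PROPNEC}
If $\gamma\leq3$ and $\theta\leq Cw$ on $\R^3\times[0,T]$, then $(\mathrm M_{\mathscr R})$ holds.
\end{proposition}

\begin{proof}
Use the scaled system with $\epsilon_0=1/(16\sqrt T)$, $a=0$, and $W=w(x)$. Then $g=0$, and $\vartheta$ and $h$ are bounded on $B_4\times[0,1]$. Testing \eqref{STHETA} with a function in $C_c^\infty(B_4)$ that is nonnegative and equals $1$ on $B_2$, we find
\begin{equation}\label{CARL}
\int_0^1\|\mathfrak Dv\|_{L^2(B_2)}^2dt\leq C.
\end{equation}
Let $\eta$ be as in the proof of Proposition \ref{PROPEN}. Let $\alpha(t)$ be the orthogonal projection of $v(t)$ onto $\mathscr R$ in $L^2(\varrho\eta^2dy)$, and put $e(t)=\int\varrho\eta^2|v-\alpha|^2dy$. Both $\alpha$ and $e$ are absolutely continuous in $t$.

Since $\varrho\asymp1$ and $\mathscr R$ has finite dimension, these projections are uniformly bounded from $L^2(B_2)$ to $H^1(B_2)$. They fix $\mathscr R$, so Korn's inequality gives
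$$
\|v-\alpha\|_{H^1(B_2)}\leq C\|\mathfrak Dv\|_{L^2(B_2)}.
$$
They fix the constants in particular, so Lemma \ref{LEMRIGID} applies to $\sqrt W\alpha(t)$, written in the original variables. It gives $|b\cdot\nabla\alpha|\leq C$ on $B_2$.

As $\partial_t\alpha\in\mathscr R$ is orthogonal to $v-\alpha$, equations \eqref{SRHO}--\eqref{SU} yield
\begin{align*}
e'={}&-2\int\mathbb T:\nabla\big(\eta^2(v-\alpha)\big)-2\int\varrho\eta^2(v-\alpha)\cdot(b\cdot\nabla\alpha)\\
&+\int\varrho|v-\alpha|^2b\cdot\nabla\eta^2.
\end{align*}
Since $|\mathbb T|\leq C(1+|\mathfrak Dv|)$, we get $e+|e'|\leq C(1+\|\mathfrak Dv\|_{L^2(B_2)}^2)$. By \eqref{CARL},
$$
e(0)\leq\int_0^1(e+|e'|)\,dt\leq C.
$$
In the original variables, this is the inequality in $(\mathrm M_{\mathscr R})$ with $r=\sigma$. As $\tau$ runs over $(0,T]$, $\sigma$ runs over $(0,d(x)/16]$, which completes the proof.
\end{proof}

\section{Slowly decaying density: proof of Theorem \ref{THMSLOW}}\label{SECSLOW}

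\begin{proof}[Proof of Theorem \ref{THMSLOW}]
By \eqref{ENTROPY} and \eqref{D}, $s=c_v\log(\theta/w)+O(1)$.

(i) By \eqref{D}, $|\nabla w|\leq Cw$ and $|\Delta w|\leq C\rho w$. Also $w\to0$ at infinity. For $\psi=ce^{-Mt}w$ we therefore have $\mathcal P\psi\leq(C-c_vM)\rho\psi\leq0$ if $M$ is large. If $c$ is small, then $\psi(\cdot,0)\leq\theta_0$. Lemma \ref{LEMCOMP} and \eqref{SUBSUP} give $e^\Gamma\theta\geq\psi$.

(ii) This is Proposition \ref{PROPDG} with $\mathscr A=\mathscr C$.

(iii) Sufficiency is Proposition \ref{PROPDG} with $\mathscr A=\mathscr R$. Conversely, if $\sup s<\infty$, then $\theta\leq Cw$ up to $t=0$ by continuity. So $\sup s_0<\infty$, and Proposition \ref{PROPNEC} gives $(\mathrm M_{\mathscr R})$.

(iv) For $r\leq d(x)/4$, the Poincar\'e and H\"older inequalities give
\begin{equation}\label{POIN}
\inf_{a\in\mathscr C}\frac1{r^3}\int_{B(x,r)}|u_0-a|^2\leq Cd(x)\|\nabla u_0\|_{L^6(B(x,d(x)/4))}^2.
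\end{equation}
By Proposition \ref{PROPU}, the right side is at most $Cd(x)^{-1}$. This is at most $Cw(x)$ when $\gamma\leq\frac32$.

(v) For $0<\delta<1$, let $\phi=d(x)(1+\delta|x|^2)^{-2}$. By \eqref{D}, $|\nabla\phi|\leq C\phi/d\leq C\sqrt\rho\,\phi$. Since $\phi=O(|x|^{-3})$ for fixed $\delta$, we may test \eqref{EQU} with $\phi^2u$ and \eqref{EQTHETA} with $\phi^2\theta$. With $\mathcal E=\|\sqrt\rho\phi u\|_2^2+\|\sqrt\rho\phi\theta\|_2^2$, this gives
\begin{align*}
\frac d{dt}\|\sqrt\rho\phi u\|_2^2+\mu\|\phi\nabla u\|_2^2&\leq C\mathcal E,\\
c_v\frac d{dt}\|\sqrt\rho\phi\theta\|_2^2+\kappa\|\phi\nabla\theta\|_2^2&\leq C(1+\|\nabla u\|_\infty)\mathcal E+C\|\phi\theta\|_6\|\phi\nabla u\|_2\|\nabla u\|_3.
\end{align*}
We have $\|\nabla u\|_3\leq C$ and $\|\phi\theta\|_6\leq C(\|\phi\nabla\theta\|_2+\mathcal E^{1/2})$. So the last term is at most $\kappa\|\phi\nabla\theta\|_2^2+C\mathcal E+C\|\phi\nabla u\|_2^2$. Adding a small multiple of the second inequality to the first, we obtain $\mathcal E(t)\leq C\mathcal E(0)$ from the Gr\"onwall inequality. Since $\rho\phi^2\asymp(1+\delta|x|^2)^{-4}$, letting $\delta\to0$ gives $(u,\theta)\in L^\infty(0,T;L^2)$. The derivatives are controlled by Definition \ref{DEF}.
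\end{proof}

\begin{remark}\label{RKIMPLY}
Assume \eqref{LXH}, \eqref{LXW}, and $\sup s_0<\infty$. Then $\rho_0^{-1/2}$ is Lipschitz, so (S) holds, and $p_0\leq Cd^{-2\gamma}$. Apply \eqref{ELL} to $\mathcal Lu_0=(\mathcal Lu_0-\nabla p_0)+\nabla p_0$. With $d=d(x)$, this gives
$$
\|\nabla u_0\|_{L^6(B(x,d/4))}\leq C\big(d^{-\gamma}+d^{\frac12-2\gamma}+d^{-1-\gamma}\big)\leq Cd^{-\gamma}.
$$
The right side of \eqref{POIN} is then at most $Cd^{1-2\gamma}\leq Cw(x)$, so $(\mathrm M_{\mathscr C})$ holds.
\end{remark}

\section{Fast decaying density: proofs of Theorems \ref{THMFAST} and \ref{THMNEC}}\label{SECFAST}

In this section $r=|x|$. We use $\Delta r^{-k}=k(k-1)r^{-k-2}$ for $r>0$.

\begin{proof}[Proof of Theorem \ref{THMFAST}]
By Proposition \ref{PROPRHO}, $\rho\leq C\jx^{-\ell}$. Fix $0<\varepsilon<\min\{1,\ell-2\}$.

\emph{Step 1. The lower bound in (i).} Let $t_1=t_0/2$. For $r\geq L\geq1$ and $t\in[t_1,T]$, define
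$$
\psi=\frac1r\big(t-t_1+r^{-\varepsilon}-L^{-\varepsilon}\big),
$$
and extend $\psi$ to $r<L$ by its value at $r=L$. Choose $L$ so large that $L^{-\varepsilon}\leq t_0/4$ and
$$
\mathcal P\psi\leq Cr^{-\ell-1}-\kappa\varepsilon(1+\varepsilon)r^{-3-\varepsilon}\leq0\quad\text{for }r>L.
$$
By Proposition \ref{PROPPOS}, there is $c>0$ with $c\psi<\theta$ on $\overline{B_L}\times[t_1,T]$. Since $\psi(\cdot,t_1)\leq0$, Lemma \ref{LEMCOMP} applies to $c\psi-e^\Gamma\theta$. Hence $e^\Gamma\theta\geq ct_0/(4r)$ for $r\geq L$ and $t\geq t_0$. Together with Proposition \ref{PROPPOS}, this proves the lower bound.

If $\theta_0\geq c\jx^{-1}$, then $\theta>0$ on $\R^3\times[0,T]$. The same argument then works with $t_1=0$ and $\psi=r^{-1}+r^{-1-\varepsilon}$ for $r\geq L$.

\emph{Step 2. The upper bound in (i).} Let $t_*=1$ if $\theta_0\leq C\jx^{-1}$, and $t_*=0$ otherwise. Put
$$
z=(t+t_*)r^\varepsilon,\qquad\Psi=(1+z)^{-1/\varepsilon}.
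$$
Where $z\geq1$ and $r\geq1$, Lemma \ref{LEMBAR} gives
$$
-\Delta\Psi\geq\tfrac12r^{-2}(1+z)^{-1-1/\varepsilon},\qquad|\Psi_t|+|\nabla\Psi|\leq Cr^\varepsilon(1+z)^{-1-1/\varepsilon}.
$$
Since $\varepsilon-\ell<-2$ and $z\leq(T+1)r^\varepsilon$, there is $L\geq1$ such that
\begin{equation}\label{SUPER}
\mathcal P\Psi\geq\frac\kappa4r^{-2}(1+z)^{-1-1/\varepsilon}\geq cr^{-3-\varepsilon}\quad\text{where }z\geq1\text{ and }r\geq L.
\end{equation}
With $\Phi$ from Proposition \ref{PROPPOT}, consider
$$
f=e^{-\Gamma}\theta-\Phi-N\Psi.
$$
On the set where $z\leq1$ or $r\leq L$, the function $\Psi$ has a positive lower bound. So $f<0$ there if $N$ is large. For large $N$ we also have $f(\cdot,0)\leq0$, for either value of $t_*$. Moreover $f\leq\theta$, which tends to zero at infinity. On $\{f>0\}$, \eqref{SUBSUP}, Proposition \ref{PROPPOT}, and \eqref{SUPER} give
$$
\mathcal Pf\leq C\rho^2-cNr^{-3-\varepsilon}\leq Cr^{-4}-cNr^{-3-\varepsilon}\leq0
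$$
after increasing $N$ once more. By Lemma \ref{LEMCOMP},
$$
\theta\leq C(\Phi+\Psi)\leq C\big(1+(t+t_*)^{-1/\varepsilon}\big)\jx^{-1}.
$$
This completes the proof of (i).

\emph{Step 3. Proof of (ii).} If $s$ is bounded, then so are $s_0$ and $s(\cdot,T)$, by continuity. By (i), $\rho(\cdot,T)^{\gamma-1}\asymp\jx^{-1}$, and Proposition \ref{PROPRHO} gives the same for $\rho_0$. Conversely, if $s_0$ is bounded and $\rho_0^{\gamma-1}\asymp\jx^{-1}$, then $\theta_0\asymp\jx^{-1}$. By (i) and Proposition \ref{PROPRHO}, $\theta\asymp\jx^{-1}\asymp\rho^{\gamma-1}$ on $\R^3\times[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMNEC}]
By assumption, $\theta\asymp\rho^{\gamma-1}>0$ on $\R^3\times[0,T]$. Let $k=2(\gamma-1)>1$ and
$$
\psi=(\nu t)^{\gamma-1}\max\{r,1\}^{-k},\qquad f=\psi-e^\Gamma\theta.
$$
For small $\nu>0$, we have $f<0$ where $r\leq1$ or $t=0$. On $\{f>0\}$,
$$
\rho\leq C\theta^{1/(\gamma-1)}\leq C\nu tr^{-2},
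$$
with $C$ independent of $\nu$. On this set, therefore,
$$
\mathcal Pf\leq\mathcal P\psi\leq\Big(\frac{C\rho}t-\frac{\kappa k(k-1)}{r^2}\Big)\psi\leq\big(C\nu-\kappa k(k-1)\big)\frac\psi{r^2}\leq0
$$
if $\nu$ is small. Lemma \ref{LEMCOMP} gives $\theta(\cdot,T)\geq c\jx^{-k}$. Hence $\rho(\cdot,T)\geq c\jx^{-2}$, and Proposition \ref{PROPRHO} transfers this bound to $\rho_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
For $\ell\leq2$, condition (S) holds and Theorem \ref{THMSLOW} applies. For $\ell>2$, we use Theorem \ref{THMFAST}, the relation $\rho\asymp\jx^{-\ell}$, and \eqref{ENTROPY}.
\end{proof}

\section{Appendix}

The first identity below is the commutator computation behind the method of \cite{H}. Repeated indices are summed.

\begin{lemma}\label{LEMCOMM}
Let $D=\partial_t+b\cdot\nabla$, with $\nabla b\in L^2_tL^\infty_y$ and $b$ bounded. If $\mathbb T$ has locally square integrable first derivatives in $(y,t)$, then, in the sense of distributions,
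$$
\partial_t\partial_j\mathbb T_{ij}+\partial_k(b_k\partial_j\mathbb T_{ij})=\partial_j\big(D\mathbb T_{ij}+\mathbb T_{ij}\dv b-\mathbb T_{ik}\partial_kb_j\big).
$$
\end{lemma}

\begin{proof}
We have $\partial_k(b_k\partial_j\mathbb T_{ij})=\partial_j\partial_k(b_k\mathbb T_{ij})-\partial_k(\mathbb T_{ij}\partial_jb_k)$. Expand the first term and exchange $j$ and $k$ in the second.
\end{proof}

\begin{lemma}\label{LEMBAR}
Let $z=tr^\varepsilon$ and $\Psi=(1+z)^{-1/\varepsilon}$, with $r=|x|>0$ and $t>0$. Then
$$
\Psi_t=-\frac{r^\varepsilon}{\varepsilon(1+z)^{1+1/\varepsilon}},\quad\Psi_r=-\frac z{r(1+z)^{1+1/\varepsilon}},\quad-\Delta\Psi=\frac{(1+\varepsilon)z}{r^2(1+z)^{2+1/\varepsilon}}.
$$
\end{lemma}

\begin{proof}
The first two formulas follow from $z_t=r^\varepsilon$ and $rz_r=\varepsilon z$. Then
$$
-r^2\Delta\Psi=\partial_r\frac{rz}{(1+z)^{1+1/\varepsilon}}=\frac{(1+\varepsilon)z}{(1+z)^{1+1/\varepsilon}}-\frac{(1+\varepsilon)z^2}{(1+z)^{2+1/\varepsilon}},
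$$
which gives the third.
\end{proof}

\end{document}
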